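# Uniqueness and nondegeneracy for Hamiltonian and cyclic Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassani and Romani proved uniqueness and nondegeneracy of the positive solution of $-\Delta u+u=v^p$, $-\Delta v+v=u^q$ in $\mathbb R^N$ for subcritical $p,q>1$. We prove this in the whole superlinear range $pq>1$. For exponents at least one, we also remove the variational structure, allowing cyclic systems of any length with unrelated frequencies. The operators may have any real order at least two. As a special case, we answer a question of Bonheure, Casteras, Moreira dos Santos and Nascimento on the fourth-order Schrödinger equation.

## 1. Introduction

Consider
$$-\Delta u+au=v^p,\qquad -\Delta v+bv=u^q\qquad\text{in }\mathbb R^N, \tag{1}$$
with $a,b,p,q>0$. The exponents are *subcritical* if
$$\frac1{p+1}+\frac1{q+1}>\frac{N-2}N. \tag{2}$$
A *positive solution* always has positive components in $C_0$, the space of continuous functions vanishing at infinity.

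### Previous results

Let $a=b$. Bonheure, Moreira dos Santos and Ramos [BSR] proved existence and regularity of positive ground states whenever $pq>1$ and (2) holds. Uniqueness for $p=q$ reduces to Kwong's theorem [Kw]. The case $N=1$ was studied by An, Chern and Shi [ACS].

The best result we know for $N\ge2$ is that of Cassani and Romani [CR, Theorem 1.2]. They prove uniqueness and nondegeneracy under (2) when $a=b$ and $p,q>1$. (Their exponents are our $p+1,q+1$.) The later paper [G] applies their theorem in the same range. Their proof uses $p,q>1$ in a comparison of measures, and $a=b$ to obtain a self-adjoint linearisation.

A closely related equation is
$$\Delta^2u-\beta\Delta u+\alpha u=u^p,\qquad \alpha>0,\quad\beta\ge2\sqrt\alpha. \tag{3}$$
Uniqueness and nondegeneracy are known for $N=1$, and for ground states when the fourth-order term is a small perturbation; see [AT, BCSN]. The general case is posed as an open question in the introduction of [BCSN].

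### New results

We study the cyclic system
$$(a_i-\Delta)^{s_i}u_i=u_{i+1}^{p_i}\quad\text{in }\mathbb R^N,\qquad i=1,\dots,m,\qquad u_{m+1}=u_1. \tag{4}$$

**Theorem 1.** *Let $N,m\ge1$. Let $a_i>0$, $s_i\ge1$ and $p_i>0$ be real numbers with $\Pi:=p_1\cdots p_m>1$. Assume one of the following:*

- **(C)** *$p_i\ge1$ for all $i$;*
- **(H)** *$m=2$ and $(a_1,s_1)=(a_2,s_2)$.*

*Then (4) has at most one positive solution up to a common translation. After translation, each $u_i$ is radial, strictly decreasing and exponentially decaying, and $\log u_i$ is a convex function of $|x|^2$.*

*The solution is nondegenerate: for every $1\le t\le\infty$, the solutions in $(L^t)^m$ of*
$$(a_i-\Delta)^{s_i}\phi_i=p_iu_{i+1}^{p_i-1}\phi_{i+1},\qquad i=1,\dots,m, \tag{5}$$
*are exactly the linear combinations of $(\partial_ju_1,\dots,\partial_ju_m)$, $1\le j\le N$.*

**Theorem 2.** *Let $N\ge1$ and $pq>1$. Assume that $a=b$ or that $p,q\ge1$. If (2) holds, then (1) has exactly one positive solution up to translation, and it is nondegenerate. If $a=b$ and (2) fails, there is no positive solution.*

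**Corollary 3.** *Let $N\ge1$, $p>1$ and $(N-4)p<N+4$. Then (3) has exactly one positive $H^2$ solution up to translation, and it is nondegenerate.*

Theorem 1 extends [CR, Theorem 1.2] in three directions: one exponent may be sublinear, the system need not be variational, and the order may be any real number $2s\ge2$. It also covers the scalar equations $\prod_j(a_j-\Delta)^{s_j}u=u^p$. The existence and nonexistence statements for $a=b$, and existence for (3), are not new. We do not treat $s_i<1$, or a sublinear exponent outside case (H).

The classification of normalised solutions in [CR, Theorem 1.1] also extends to $pq>1$. Indeed, for $a=b=\lambda$ the unique solution has $\int uv=C\lambda^{(p+q+2)/(pq-1)-N/2}$ by scaling.

### Method

We order radial functions by monotonicity of their ratio. The nonlinear map obtained by going once around the cycle preserves this order. It also preserves the class $\mathcal Z$ of functions that are log-convex in $|x|^2$.

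A correlation inequality for $\mathcal Z$ (Lemma 6) shows that no fixed point in $\mathcal Z$ is neutrally stable, and it follows that extremal fixed points are stable. We then squeeze an arbitrary solution between a stable fixed point and its perturbations in a regularised problem.

The idea of pairing a monotone eigenfunction with the dilation field comes from [CR], whose strategy is adapted from a preprint of Cassani and X. Zhang. Total positivity of radial kernels is also used for other equations in [L, XZZ].

We use the Krein–Rutman theorem in the following form [D, Theorem 19.2]. Suppose a compact operator $T$ has spectral radius $r(T)>0$ and preserves a closed, convex, pointed cone with dense span. Then $r(T)$ is an eigenvalue of $T$ with an eigenvector in the cone, and of $T^*$ with an eigenvector in the dual cone.

## 2. The radial heat flow

Write $r=|x|$ and identify radial functions with their profiles. For positive radial $f,g$, set
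$$z_f=-\frac{f'}{rf},\qquad\qquad f\preceq g\iff f/g\text{ is nonincreasing}.$$
For $C^1$ functions, $f\preceq g$ means $z_f\ge z_g$.

Let $\mathcal Z$ be the set of positive nonincreasing functions of $r>0$ whose logarithm is convex in $r^2$. Equivalently, $z_f$ (defined with the right derivative) is nonnegative and nonincreasing. If $f\in\mathcal Z$ tends to $0$ at infinity, then $z_f>0$. The class $\mathcal Z$ is closed under products, positive powers and nonzero finite pointwise limits. By Hölder's inequality it is also closed under positive superpositions.

Throughout this section $a>0$, $s\ge1$, $\varepsilon\ge0$, and
$$K=e^{\varepsilon\Delta}(a-\Delta)^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-at}e^{(t+\varepsilon)\Delta}\,dt. \tag{6}$$
The convolution kernel $k$ of $K$ is positive, radial, strictly decreasing and exponentially decaying. It depends continuously on $(a,\varepsilon)$ in $L^1$, it lies in some $L^t$ with $t>1$, and $\nabla k\in L^1$. For $\varepsilon=0$, the asymptotics of Bessel functions give $|\nabla k|\le Ck$ for $r\ge1$.

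If $f=F(r^2/4t)$, then $e^{t\Delta}f=(Q_{N/2}F)(r^2/4t)$, where $Q_\nu$ is the integral operator on $(0,\infty)$ with kernel
$$Q_\nu(\xi,y)=e^{-\xi-y}\sum_{n\ge0}\frac{\xi^ny^{n+\nu-1}}{n!\,\Gamma(n+\nu)}. \tag{7}$$
Integration by parts gives $(Q_\nu F)'=Q_{\nu+1}F'$. Hence, if $f$ and $z_ff$ are bounded,
$$z_{Kf}\,Kf=\widetilde K(z_ff), \tag{8}$$
where $\widetilde K$ is the operator (6) in $\mathbb R^{N+2}$. The same identity holds for $e^{t\Delta}$.

A positive kernel is TP$_2$ if its $2\times2$ minors at increasing arguments are nonnegative. Compositions of TP$_2$ kernels are TP$_2$ by the Cauchy–Binet formula [Ka]. In particular, (7) is TP$_2$.

**Lemma 4.** *Let $g>0$ be radial and in $L^1+L^\infty$, and let $h$ be nonincreasing. Then $K(gh)/Kg$ is nonincreasing on the set where the integrals converge absolutely. In particular, $K$ preserves $\preceq$.*

*Proof.* Let $\mathcal A$ be the cone of bounded antisymmetric functions $\Phi(r_1,r_2)$ that are nonnegative for $r_1<r_2$. It suffices to show that $K\otimes K$ preserves $\mathcal A$, and to apply this to truncations of $g(r_1)g(r_2)(h(r_1)-h(r_2))$. Since (7) is TP$_2$, the operator $e^{t\Delta}\otimes e^{t\Delta}$ preserves $\mathcal A$. So we may take $\varepsilon=0$.

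Set $S_T=\int_0^Te^{\sigma\Delta}\otimes e^{(T-\sigma)\Delta}d\sigma$. On antisymmetric functions, $S_T$ acts through a kernel on $\{r_1<r_2\}\times\{\rho_1<\rho_2\}$. The Laplace transform of this kernel in $T$, at $\lambda>0$, is $\det[G(r_i,\rho_j)]$. Here
$$G(r,\rho)=G_0(\min\{r,\rho\})\,G_\infty(\max\{r,\rho\})$$
is the radial Green function of $\lambda-\Delta$, built from the regular and the decaying homogeneous solutions.

Put $d=\min\{r_2,\rho_2\}$. If $\max\{r_1,\rho_1\}\ge d$, the matrix has rank one. Otherwise its determinant equals
$$\Big(G(r_1,\rho_1)-G_0(r_1)G_0(\rho_1)\frac{G_\infty(d)}{G_0(d)}\Big)\,G(r_2,\rho_2).$$
The first factor is the radial Dirichlet Green function of the ball $B_d$. (This is a one-dimensional case of Fomin's identity [F].) Both factors are Laplace transforms of nonnegative heat kernels. By uniqueness of the Laplace transform, the kernel of $S_T$ is nonnegative, so $S_T$ preserves $\mathcal A$.

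Therefore, for $0\le t<T/2$, the operator
$$\int_t^{T-t}e^{\sigma\Delta}\otimes e^{(T-\sigma)\Delta}d\sigma=(e^{t\Delta}\otimes e^{t\Delta})S_{T-2t}$$
preserves $\mathcal A$. Finally,
$$K\otimes K=\Gamma(s)^{-2}\int_0^\infty e^{-aT}\int_0^T\big(\sigma(T-\sigma)\big)^{s-1}e^{\sigma\Delta}\otimes e^{(T-\sigma)\Delta}\,d\sigma\,dT.$$
Since $s\ge1$, the weight $(\sigma(T-\sigma))^{s-1}$ is a positive superposition of indicators of the intervals $[t,T-t]$. ∎

**Lemma 5.** *The operators $e^{t\Delta}$ and $K$ map $\mathcal Z\cap(L^1+L^\infty)$ into $\mathcal Z$.*

*Proof.* We use a standard composition argument (cf. [Ka]). The Laplace transform of $Q_\nu(\xi,\cdot)$ is $(1+\lambda)^{-\nu}e^{-\xi\lambda/(1+\lambda)}$. Hence
$$(Q_\nu F)(\xi+\xi')=\iint Q_{\nu/2}(\xi,y)\,F(y+y')\,Q_{\nu/2}(\xi',y')\,dy\,dy'.$$
A positive continuous $F$ is log-convex exactly when $F(y+y')$ is TP$_2$. So $Q_\nu$ preserves log-convexity. Convolutions of radial nonincreasing functions are nonincreasing. This proves the claim for $e^{t\Delta}$, and (6) gives it for $K$. ∎

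Let $E=x\cdot\nabla$. If $f,Ef\in L^1$, the Fourier transform gives
$$EKf=KEf+D,\qquad D:=2s\big(U-a(a-\Delta)^{-1}U\big)-2\varepsilon\Delta U,\qquad U:=Kf. \tag{9}$$
The following sign property of $D$ is the key step. It uses no equation for $U$.

**Lemma 6.** *Let $f\in\mathcal Z\cap C_0$ and $g\in\mathcal Z\cap L^1$, and define $U,D$ as in (9). Let $h$ be nonincreasing, with $\int g|h|(U+|D|)<\infty$ and $\int ghU=0$. Then $\int ghD\ge0$, with strict inequality unless $h$ is constant.*

*Proof.* Fix $t>0$. Let $u=e^{t\Delta}U\in\mathcal Z$ and $\kappa=-\int g\Delta u/\int gu$. We claim that
$$\int_{B_R}g(-\Delta u-\kappa u)>0\qquad\text{for all }R>0. \tag{10}$$
Set
$$d\mu=gu\,dx,\quad\zeta=r^2(z_u+z_g),\quad H=\frac{z_uz_g}{z_u+z_g},\quad\Omega(R)=|S^{N-1}|R^Ng(R)u(R).$$
The function $H$ is nonincreasing, and $0<H<z_u\le z_u(0)<\infty$. Since $g$ is monotone and integrable, $\Omega$ tends to zero at $0$ and at $\infty$. Integration by parts gives
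$$\int_{B_R}(N-\zeta)\,d\mu=\Omega(R),\qquad-\int_{B_R}g\Delta u=z_u(R)\Omega(R)+\int_{B_R}H\zeta\,d\mu.$$
Letting $R\to\infty$ shows that $\zeta$ and $H\zeta$ have $\mu$-means $N$ and $\kappa$.

Now fix $R$. The function $\beta=(H-H(R))\zeta$ has mean $\bar\beta=\kappa-NH(R)$. The two identities give
$$\int_{B_R}g(-\Delta u-\kappa u)=\big(z_u(R)-H(R)\big)\Omega(R)+\int_{B_R}(\beta-\bar\beta)\,d\mu.$$
The first term is positive. The second is nonnegative, because $\beta\ge0$ in $B_R$ and $\beta\le0$ outside. This proves (10).

By (10), the ratio $m_R(t)=\int_{B_R}g\,e^{t\Delta}U\big/\int g\,e^{t\Delta}U$ is strictly decreasing on $[0,\infty)$. Put $\chi_R=\mathbf 1_{B_R}-m_R(0)$. Then $\int g\chi_Re^{t\Delta}U$ vanishes at $t=0$ and is negative for $t>0$. Integrating against $e^{-at}$, and differentiating at $t=0$ if $\varepsilon>0$, we obtain $\int g\chi_RD>0$.

Let $D_0=D-U\int gD/\int gU$. Then $\int gD_0=0$ and $\int_{B_R}gD_0=\int g\chi_RD>0$. By Fubini's theorem,
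$$\int ghD=\int ghD_0=\int_0^\infty\Big(\int_{B_R}gD_0\Big)\,d(-h)(R),$$
and the conclusion follows. ∎

## 3. The fixed point map

Relabel the cycle so that $p_m$ is the largest exponent. We keep the $s_i$ fixed and introduce regularising parameters $\varepsilon,\eta\ge0$. Call $\pi=(a_i,p_i,\varepsilon,\eta)$ *admissible* if one of the following holds:

- **(C′)** all $p_i\ge1$, and $p_m>1$ or $\eta>0$;
- **(H′)** condition (H) holds, $p_1\le1$ and $\Pi>1$.

The parameters of Theorem 1, with $\varepsilon=\eta=0$, are admissible.

Let $K_i=e^{\varepsilon\Delta}(a_i-\Delta)^{-s_i}$, with kernel $k_i$. For a bounded positive continuous $u$, put $U_{m+1}=u$ and define successively
$$f_m=e^{-\eta r^2}u^{p_m},\qquad U_i=K_if_i,\qquad f_i=U_{i+1}^{p_i}\quad(i<m).$$
Set
$$\mathcal F(u)=U_1,\qquad M_i=f_i/U_{i+1},\qquad L_u=K_1M_1K_2M_2\cdots K_mM_m,$$
where $M_i$ acts by multiplication. The map $\mathcal F$ is homogeneous of degree $\Pi$, and $L_uu=\mathcal F(u)$. By Lemmas 4 and 5, $\mathcal F$ preserves $\preceq$ and $\mathcal Z$.

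**Lemma 7.** *Let $u\in C_0$ be positive and $\pi$ admissible. Let $\ell(x,y)$ be the kernel of $L_u$. Then $\mathcal F(u)\in C_0$, and $x\mapsto\ell(x,\cdot)$ belongs to $C_0(\mathbb R^N;L^1)$. Both depend continuously on $(u,\pi)$. In particular, $L_u:L^\infty\to C_0$ is compact and norm-continuous in $(u,\pi)$. For positive $u,\tilde u\in C_0$,*
$$\mathcal F(\tilde u)-\mathcal F(u)=\Pi\int_0^1L_{u+t(\tilde u-u)}(\tilde u-u)\,dt. \tag{11}$$

*Proof.* The functions $f_i,U_i\in C_0$ depend continuously on $(u,\pi)$, and so does $M_m\in C_0$. Consider a convergent sequence of pairs $(u,\pi)$. We may assume that its terms all satisfy (C′) or all satisfy (H′).

Under (C′), the $M_i$ are uniformly bounded and converge pointwise, hence strongly as operators on $L^1$. Therefore
$$\ell(x,\cdot)=M_mK_m\cdots M_2K_2M_1k_1(x-\cdot)$$
is jointly continuous in $(x,u,\pi)$, with values in $L^1$. Its norm is at most $C(K_1\cdots K_mM_m)(x)$. This tends to zero as $|x|\to\infty$, uniformly along the sequence.

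Under (H′), write $L_u=K_1B$ with $B=M_1K_2M_2$. The kernel $M_1(x)k_2(x-\cdot)M_2(\cdot)$ of $B$ is jointly continuous with values in $L^1$. Since $p_2-1=p_2(1-p_1)+(\Pi-1)$, Hölder's inequality bounds its norm by
$$U_2^{p_1-1}K_2M_2\le\big(K_2u^{(\Pi-1)/p_1}\big)^{p_1}.$$
This again tends to zero uniformly as $|x|\to\infty$. Convolution with $k_1$ preserves these properties.

Compactness follows from the Arzelà–Ascoli theorem. The same bounds justify differentiation under the integral signs along a segment, which gives (11). ∎

Let $\mathcal P$ be the convex set of positive, radial, nonincreasing $u\in C_0$ with $u(0)=1$. Let $X=\{\phi\in C_{0,\rm rad}:\phi(0)=0\}$. Define
$$\mathcal G(u)=\frac{\mathcal F(u)}{\mathcal F(u)(0)},\qquad A_u\phi=\frac{\Pi}{\mathcal F(u)(0)}\big(L_u\phi-(L_u\phi)(0)\,\mathcal G(u)\big).$$
Then $\mathcal G$ maps $\mathcal P$ into itself. The operator $A_u:X\to X$ is compact and norm-continuous in $(u,\pi)$. Formula (11) holds on $\mathcal P$ with $\mathcal G,A$ in place of $\mathcal F,\Pi L$.

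For $\varepsilon=\eta=0$, homogeneity gives a bijection between fixed points $w\in\mathcal P$ of $\mathcal G$ and radial nonincreasing positive solutions of (4). It is given by $u_1=\mathcal F(w)(0)^{-1/(\Pi-1)}w$.

## 4. Properties of arbitrary positive solutions

In this section $\varepsilon=\eta=0$, $(u_i)$ is a positive solution of (4), and $L=L_{u_1}$.

**Lemma 8.** *After a common translation, all $u_i$ are radial and nonincreasing.*

*Proof.* We use moving planes in integral form [CLO]. Let $\Sigma_\lambda=\{x_1>\lambda\}$, and let a superscript $\lambda$ denote reflection in $\partial\Sigma_\lambda$. For $x\in\Sigma_\lambda$,
$$(u_i-u_i^\lambda)(x)=\int_{\Sigma_\lambda}\big[k_i(x-y)-k_i(x-y^\lambda)\big](f_i-f_i^\lambda)(y)\,dy, \tag{12}$$
and the bracket is positive.

Put $\omega_i=(u_i-u_i^\lambda)_+\mathbf 1_{\Sigma_\lambda}$ and $O_\lambda=\{\omega_1>0\}$. For $\alpha>\beta>0$ we have $\alpha^p-\beta^p\le\max\{p,1\}\alpha^{p-1}(\alpha-\beta)$. So $\omega_i\le CK_iM_i\omega_{i+1}$, and hence
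$$\|\omega_1\|_\infty\le C\|L\mathbf 1_{O_\lambda}\|_\infty\|\omega_1\|_\infty.$$
By Lemma 7, the family $\{\ell(x,\cdot)\}$ is relatively compact in $L^1$. Thus, along any sequence of $\lambda$ with $\mathbf 1_{O_\lambda}\to0$ a.e., we eventually have $\omega_1=0$.

In particular, $\omega_1=0$ for large $\lambda$. Let $\lambda_0$ be the least number such that $\omega_1=0$ for all $\lambda\ge\lambda_0$. It is finite because $0<u_1\in C_0$.

For $\lambda\ge\lambda_0$, going around the cycle with (12) shows that either $u_1\equiv u_1^\lambda$ or $u_1<u_1^\lambda$ throughout $\Sigma_\lambda$. At $\lambda_0$, the second alternative would give $\mathbf 1_{O_\lambda}\to0$ a.e. as $\lambda\uparrow\lambda_0$, contradicting minimality. For $\lambda>\lambda_0$, the first alternative would then make $u_1$ periodic.

So $u_1$ is symmetric about $\partial\Sigma_{\lambda_0}$ and strictly decreasing away from it. This holds in every direction, and every such hyperplane contains the maximum point of $u_1$. Hence $u_1$ is radial and decreasing. The claim for the other components follows from $u_i=K_if_i$. ∎

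From now on solutions are centred at the origin.

**Lemma 9.**

*(a) $u_i\in C^2$, and $\nabla\log u_i$ and $\nabla^2\log u_i$ are bounded.*

*(b) There are $\delta,\rho>0$ such that $z_{u_i}\ge\delta/(r+\rho)$. They are independent of the solution and locally uniform in $(a_i,p_i)$. The function $\overline u\in\mathcal P\cap\mathcal Z$ with $z_{\overline u}=\delta/(r+\rho)$ satisfies $\mathcal G(\overline u^{\,\tau})\preceq\overline u$ for all $\tau\le1$ near $1$.*

*(c) For each $\theta>1$, we have $e^{t\Delta}u_i\preceq u_i^{1/\theta}$ for all small $t>0$.*

In particular, $u_i$ is strictly decreasing and decays exponentially.

*Proof.* (a) For $r\ge2$, monotonicity of $f_i$ gives $u_i(r)\ge c_0f_i(r-1)$. Splitting $\nabla k_i$ at radius $1$, we obtain $|\nabla k_i|*f_i\le Cu_i$ everywhere. Thus $|\nabla u_i|\le Cu_i$ for all $i$, and so $|\nabla f_i|\le Cf_i$. It follows that $\nabla^2u_i=\nabla k_i*\nabla f_i$ is continuous and bounded by $Cu_i$. In particular, $z_{u_i}$ is bounded and continuous on $[0,\infty)$. It is positive there by (8).

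(b) Suppose $f$ is bounded, positive and radial, with $z_f$ bounded and $0\le rz_f\le\delta$. Then $\log f$ and $\log K_if$ are $\delta$-Lipschitz. By (8),
$$z_{K_if}\ge j*z_f\quad\text{in }\mathbb R^{N+2},\qquad j=\frac{\tilde k_ie^{-\delta r}}{\int_{\mathbb R^N}k_ie^{\delta r}},$$
where $\tilde k_i$ is the kernel of $\widetilde K_i$. As $\delta\to0$, $\int j\to1$. Also $z_{f^p}=pz_f$.

Compose these bounds around the cycle and truncate the resulting kernel. Since $\Pi>1$, we obtain $\delta>0$ and a radial $J\ge0$, supported in a ball $B_R\subset\mathbb R^{N+2}$ and with $\int J>1$, such that
$$0\le rz_u\le\delta\quad\Longrightarrow\quad z_{\mathcal F(u)}\ge J*z_u. \tag{13}$$

Fix $1<\lambda<\int J$. Let $\Theta$ be the entire radial eigenfunction of $-\Delta$ on $\mathbb R^{N+2}$ with $\Theta(0)=1$ and first zero at $r=\rho$. The mean value formula gives $J*\Theta=(\int J\Theta)\Theta$. For large $\rho$ we have $\int J\Theta\ge\lambda$, and $\Theta\le0$ on $\rho\le r\le\rho+R$. So $\varphi=\Theta\mathbf 1_{B_\rho}$ satisfies $J*\varphi\ge\lambda\varphi$.

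For large $\rho$ we also have $J*z_{\overline u}\ge\lambda z_{\overline u}$. By (13), $\mathcal G(\overline u^{\,\tau})\preceq\overline u$ for $1/\lambda\le\tau\le1$. All these choices are locally uniform in the parameters.

Now let $z=z_{u_1}$, and choose $\check u$ with $z_{\check u}=\min\{z,\delta/r\}$. Then $u_1\preceq\check u$, so $u_1\preceq\mathcal F(\check u)$. By (13),
$$z\ge J*\min\{z,\delta/r\}.$$
Given $x_0\in\mathbb R^{N+2}$, let $t>0$ be maximal with $t\varphi(\cdot-x_0)\le z$. If $t\le\delta/(|x_0|+\rho)$, then $t\varphi(\cdot-x_0)\le\min\{z,\delta/r\}$. This gives $\lambda t\varphi(\cdot-x_0)\le z$, a contradiction. Hence $z(x_0)\ge t>\delta/(|x_0|+\rho)$.

The same argument applies when the cycle is started at any other component. We take $\delta$ and $\rho$ suitable for all of them.

(c) If $\log F$ is uniformly continuous on $\mathbb R^n$, then $e^{t\Delta}F/F\to1$ uniformly as $t\to0$. By (a), this applies to $u_i$ on $\mathbb R^N$. By (a) and (b), $rz_{u_i}$ is Lipschitz and bounded away from zero for $r\ge1$. So it also applies to $z_{u_i}u_i$ on $\mathbb R^{N+2}$. By (8), $z_{e^{t\Delta}u_i}/z_{u_i}\to1$ uniformly. ∎

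## 5. No fixed point in $\mathcal Z$ is neutral

Call an admissible $\pi$ *regular* if $\varepsilon,\eta>0$ or $\varepsilon=\eta=0$.

**Proposition 10.** *Let $\pi$ be regular, let $w\in\mathcal P\cap\mathcal Z$ be a fixed point of $\mathcal G$, and let $\Lambda$ be the spectral radius of $A=A_w$.*

*(a) $\Lambda\ne1$.*

*(b) If there is $0\ne d\in X$ such that $d/w$ and $(d-Ad)/w$ are nonincreasing, then $\Lambda<1$.*

*Proof.* We may assume $\Lambda>0$. Write $L=L_w$ and $Lw=cw$. The functions $U_i,f_i$ belong to $\mathcal Z\cap C^2$ and decay exponentially. This is immediate if $\varepsilon,\eta>0$, and follows from Lemma 9 otherwise. Since their $z$-functions are nonincreasing,
$$|EU_i|\le Cr^2U_i,\qquad|Ef_i|\le Cr^2f_i. \tag{14}$$
By Lemma 7, the adjoint $L^*=M_mK_m\cdots M_1K_1$ maps finite measures compactly into $L^1$.

*Step 1: a positive adjoint eigenfunction in $\mathcal Z$.* We claim that there are $g_i\in\mathcal Z\cap L^1$ with
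$$g_{i+1}=M_iK_ig_i,\qquad g_{m+1}=cg_1.$$
Under (H′) we have $K_1=K_2$, and we take $g_1=f_2$, $g_2=f_1$.

Under (C′), each $M_i$ lies in $\mathcal Z\cap L^\infty$. By Lemma 5, each $M_iK_i$ preserves the closed convex cone $(\mathcal Z\cap L^1)\cup\{0\}$. This cone contains all centred Gaussians, so its span is dense in $L^1_{\rm rad}$. The spectral radius of $L^*$ is at least $c>0$. The Krein–Rutman theorem gives an eigenfunction $g_1$ in the cone, and pairing with $w$ shows that its eigenvalue is $c$.

*Step 2: a monotone adjoint eigenfunction.* Identify $X$ with $C_{0,\rm rad}/\mathbb Rw$. Then $A$ is induced by $(\Pi/c)L$. Hence $\Lambda$ is the spectral radius of $(\Pi/c)L^*$ on
$$Y=\Big\{\psi\in L^1_{\rm rad}:\int\psi w=0\Big\}.$$
The cone $\{g_1h\in Y:h\text{ nonincreasing}\}$ is closed, convex and pointed. Its span is dense in $Y$, because it contains a function $g_1(\mathbf 1_{B_R}-\text{const})$ for every $R$. It is invariant under $L^*$ by Step 1 and Lemma 4.

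The Krein–Rutman theorem gives $\psi=g_1h_1\in Y$, with $h_1$ nonincreasing and nonconstant, such that $\Pi L^*\psi=c\Lambda\psi$. Put $\psi_1=\psi$ and $\psi_{i+1}=M_iK_i\psi_i$. Then $\psi_i=g_ih_i$ with $h_i$ nonincreasing, and $\int\psi_iU_i=\int\psi U_1=0$.

Chebyshev's correlation inequality for the measure $g_1w\,dx$ gives
$$\int\psi\phi\ge0\quad\text{if $\phi$ is bounded and $\phi/w$ is nonincreasing}. \tag{15}$$
The inequality is strict unless $\phi/w$ is constant.

*Step 3: dilation.* By (9), $EU_i=K_iEf_i+D_i$. Moreover,
$$Ef_i=p_iM_iEU_{i+1}\quad(i<m),\qquad Ef_m=p_mM_mEw-2\eta r^2f_m.$$
Going around the cycle, we obtain
$$cEw=\Pi L(Ew)+\frac{2\eta\Pi}{p_m}L(-r^2w)+\sum_{i=1}^mp_1\cdots p_{i-1}\,K_1M_1\cdots K_{i-1}M_{i-1}D_i.$$
Pairing with $\psi$ gives
$$c(1-\Lambda)\int\psi\,Ew=\frac{2\eta c\Lambda}{p_m}\int\psi\,(-r^2w)+\sum_{i=1}^mp_1\cdots p_{i-1}\int g_ih_iD_i. \tag{16}$$

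All these integrals converge absolutely. Under (C′), the $M_i$ and $D_i$ are bounded. Under (H′), only $M_1$ can be unbounded. In that case $M_1U_2=f_1$ is bounded, and by (14) so is
$$M_1|D_2|\le Cr^2f_1+CB(r^2w),$$
where $B$ is the bounded operator from the proof of Lemma 7.

By (15) and Lemma 6, every term on the right of (16) is nonnegative, and the term $i=1$ is positive. Hence $\Lambda\ne1$.

For (b), (15) gives $\int\psi d>0$ and $(1-\Lambda)\int\psi d=\int\psi(d-Ad)\ge0$. So $\Lambda\le1$, and (a) gives $\Lambda<1$. ∎

## 6. Stable fixed points

Call a fixed point $w\in\mathcal P$ of $\mathcal G$ *stable* if $w\in\mathcal Z$ and $A_w$ has spectral radius less than $1$.

For $u_-\preceq u_+$ in $\mathcal P$, let
$$[u_-,u_+]=\{u\in\mathcal P:u_-\preceq u\preceq u_+\}.$$
This set is compact in $C_0$. Indeed, its elements satisfy $u_-\le u\le u_+$, and the increments of $\log u$ are bounded by those of $\log u_-$.

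**Lemma 11.** *Let $\pi$ be regular, $I=[u_-,u_+]$ and $\mathcal G_\tau(u)=\mathcal G(u^\tau)$.*

*(a) If $u_+\in\mathcal Z$ and $\mathcal G_\tau(I)\subset I$ for all $\tau\le1$ near $1$, then $\mathcal G^n(u_+)$ converges to a stable fixed point.*

*(b) If $u_-\in\mathcal Z$ and $\mathcal G_\tau(I)\subset I$ for all $\tau\ge1$ near $1$, then $\mathcal G^n(u_-)$ converges to a stable fixed point.*

*Proof.* (a) The sequence $\mathcal G_\tau^n(u_+)$ decreases for $\preceq$. It converges to the greatest fixed point $w_\tau$ of $\mathcal G_\tau$ in $I$, and $w_\tau\in\mathcal Z$. Put $w=w_1$.

For $\tau<1$ we have $u\preceq u^\tau$ for all $u\in\mathcal P$, so $w\preceq w_\tau$. As $\tau\uparrow1$, every limit point of $w_\tau$ is a fixed point of $\mathcal G$ above $w$. Hence $w_\tau\to w$.

Let $d_\tau=w-(w_\tau)^\tau\in X$. Then $d_\tau/w$ is nonincreasing, and
$$\|d_\tau\|\ge\|w-w^\tau\|\ge c_0|1-\tau|.$$
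Since $w_\tau=\mathcal G((w_\tau)^\tau)$, the mean value formula gives
$$d_\tau=\big[\mathcal G(w)-\mathcal G((w_\tau)^\tau)\big]+\big[w_\tau-(w_\tau)^\tau\big]=A_wd_\tau+|1-\tau|\,w\log w+o(\|d_\tau\|).$$
Because $A_w$ is compact, $d_\tau/\|d_\tau\|$ converges along a subsequence to some $d\ne0$. The ratio $d/w$ is nonincreasing, and $d-A_wd=\kappa w\log w$ for some $\kappa\ge0$. By Proposition 10(b), $w$ is stable.

(b) Now let $w_\tau=\lim_n\mathcal G_\tau^n(u_-)$ be the least fixed point, and put $w=w_1$. For $\tau>1$ we have $w_\tau\preceq w$, and $w_\tau\to w$ as $\tau\downarrow1$. The function $d_\tau=(w_\tau)^\tau-w$ has the same monotonicity, lower bound and expansion as in (a). We conclude as before. ∎

**Lemma 12.** *Let $w$ be a stable fixed point for an admissible $\pi_0$. There is a neighbourhood of $w$ in $\mathcal P\cap\mathcal Z$ that contains exactly one fixed point $w_\pi$ for each admissible $\pi$ near $\pi_0$. This fixed point is stable, and $w_\pi\to w$ as $\pi\to\pi_0$.*

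*Proof.* Choose an equivalent norm on $X$ with $\|A_w\|<1$. The set $\mathcal P\cap\mathcal Z$ is closed, convex and invariant under $\mathcal G$. Intersect it with a small closed ball about $w$. For $\pi$ near $\pi_0$, Lemma 7 shows that $\|A_u\|$ is uniformly less than $1$ on this set and that $\mathcal G$ maps the set into itself. Apply the contraction principle. ∎

**Proposition 13.** *Let $\pi$ be admissible with $\varepsilon,\eta>0$. Then $\mathcal G$ has exactly one stable fixed point $w$. If $u\in\mathcal P$ and $\mathcal G(u)\preceq u$, then $w\preceq u$.*

*Proof.* Put $u_-=e^{-r^2/4\varepsilon}$ and $u_+=\mathcal G(1)$. Since $\eta>0$, we have $u_+\in\mathcal P$. By (7), $e^{r^2/4\varepsilon}e^{\varepsilon\Delta}f$ is nondecreasing for radial $f\ge0$. Also $u\preceq1$ for $u\in\mathcal P$. Hence $\mathcal G(\mathcal P)\subset[u_-,u_+]$.

By Lemma 11(b), $w=\lim\mathcal G^n(u_-)$ is stable. If $\mathcal G(u)\preceq u$, then $u_-\preceq u$, and iteration gives $w\preceq u$.

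For uniqueness, join the exponents to $(1,\dots,1)$ by a compact admissible path, keeping $\varepsilon,\eta$ fixed. Under (H′), we first raise $p_1$ to $1$. Since $u_+$ varies continuously along the path, all fixed points lie in one compact set.

The spectral radius is continuous on compact operators. So a limit of stable fixed points along the path has $\Lambda\le1$, and it is stable by Proposition 10(a). Together with Lemma 12, this shows that the number of stable fixed points is finite and constant along the path.

At the endpoint, $\mathcal F=L$ is linear. Suppose $w\ne\tilde w$ are stable there, with $Lw=cw$, $L\tilde w=\tilde c\tilde w$ and $c\le\tilde c$. Then
$$A_w(\tilde w-w)=(\tilde c/c)(\tilde w-w),$$
which contradicts the stability of $w$. ∎

## 7. Proofs of the main results

### Theorem 1: uniqueness

Let $(u_i)$ be a positive solution, centred by Lemma 8, and put $\hat u=u_1/u_1(0)$. Take $\varepsilon=\eta=0$. By Lemma 9(b), $\hat u\preceq\overline u$, and $[\hat u,\overline u]$ is invariant under $\mathcal G_\tau$ for $\tau\le1$ near $1$. By Lemma 11(a),
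$$w=\lim_{n\to\infty}\mathcal G^n(\overline u)$$
is a stable fixed point, and $\hat u\preceq w$. The function $w$ does not depend on the chosen solution.

Let $\theta_n\downarrow1$. By Lemma 9(c), choose $\varepsilon_n\downarrow0$ with $e^{\varepsilon_n\Delta}u_i\preceq u_i^{1/\theta_n}$ for all $i$. Consider the admissible parameters
$$\pi_n=(a_i,\theta_np_i,\varepsilon_n,\varepsilon_n).$$
Apply the corresponding map $\mathcal G_{\pi_n}$ to $\hat u^{1/\theta_n}$. Then $f_m\preceq u_1^{p_m}$. Lemma 4 gives, successively for $i=m,\dots,1$,
$$U_i\preceq e^{\varepsilon_n\Delta}u_i\preceq u_i^{1/\theta_n}.$$
Thus $\mathcal G_{\pi_n}(\hat u^{1/\theta_n})\preceq\hat u^{1/\theta_n}$.

By Lemma 12, for large $n$ the map $\mathcal G_{\pi_n}$ has a stable fixed point $w_n$, and $w_n\to w$. By Proposition 13, $w_n\preceq\hat u^{1/\theta_n}$. In the limit, $w\preceq\hat u$.

Hence $\hat u=w$, which proves uniqueness. Since $w\in\mathcal Z$, Lemma 5 gives $u_i\in\mathcal Z$ for all $i$. The other qualitative properties were proved in Section 4.

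### Theorem 1: nondegeneracy

By Lemma 9, the translation modes lie in $L^1\cap C_0$ and solve (5). Conversely, let $(\phi_i)\in(L^t)^m$ solve (5). Put $\phi=\phi_1$ and $L=L_{u_1}$.

We first show that $\phi=\Pi L\phi\in C_0$. Under (C′), all $M_i$ are bounded. Under (H′), write $k=k_2$. Since $\log f_2$ is Lipschitz and $|\nabla k|\le Ck$ for $r\ge1$,
$$u_2(x)\ge c_0f_2(y)\min\{k(x-y),1\}\qquad\text{for all }x,y.$$
So the kernel of $B=M_1K_2M_2$ is at most $C(k+k^{p_1})(x-y)\,u_1(y)^{\Pi-1}$. Hence $B$ is bounded on every Lebesgue space.

In both cases we can therefore invert the equations (5) in the order $i=m,\dots,1$. This shows that $\phi$ determines the other components and that $\phi=\Pi L\phi$. Repeated use of Young's inequality gives $\phi\in L^\infty$, and Lemma 7 gives $\phi\in C_0$.

After subtracting translation modes, assume $\int\phi\,\partial_ju_1=0$ for all $j$. Fix a unit vector $e$ and let $\Sigma=\{x\cdot e>0\}$. On functions odd under reflection in $\partial\Sigma$, the operator $\Pi L$ induces a compact operator $T$ on $C_0(\Sigma)$. Its kernel is positive, as in (12).

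The function $-\partial_eu_1>0$ is fixed by $T$. The Krein–Rutman theorem gives a nonzero positive eigenmeasure $\nu$ of $T^*$, and pairing with $-\partial_eu_1$ shows that $T^*\nu=\nu$.

The odd part $\phi^o$ of $\phi$ is also fixed by $T$. If it changed sign in $\Sigma$, then $|\phi^o|<T|\phi^o|$ everywhere in $\Sigma$, contradicting $T^*\nu=\nu$. So $\phi^o$ has one sign. Since $\int_\Sigma\phi^o\partial_eu_1=0$, it vanishes. As $e$ was arbitrary, $\phi$ is radial.

By homogeneity, $L=L_w/\mathcal F(w)(0)$. Therefore $\phi-\phi(0)w\in X$ is fixed by $A_w$. Since $w$ is stable, $\phi=\phi(0)w$. Finally, $\Pi Lw=\Pi w\ne w$, so $\phi=0$. ∎

### Proof of Theorem 2

Uniqueness and nondegeneracy follow from Theorem 1. If $a=b$, the decay in Lemma 9 justifies the Pohozaev identity [M]
$$2a\int uv=\Big(\frac N{p+1}+\frac N{q+1}-(N-2)\Big)\int u^{q+1}.$$
So (2) is necessary in that case.

For existence, assume $p\le q$. Let $\mathcal D$ be the set of such $(a,b,p,q)$ satisfying (2) and the hypotheses of the theorem. This set is connected: one can move $b$ to $a$, and for $a=b$ the exponent region is convex in $(\frac1{p+1},\frac1{q+1})$.

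The subset of $\mathcal D$ where a solution exists is nonempty, since the scalar ground state gives a solution when $a=b$ and $p=q$. It is open by Lemma 12, since every normalised solution was shown to be stable. We prove that it is closed.

Let $(u_n,v_n)$ be centred solutions whose parameters converge in $\mathcal D$. Set
$$\alpha_n=\frac{2(p_n+1)}{p_nq_n-1},\qquad\beta_n=\frac{2(q_n+1)}{p_nq_n-1},\qquad t_n=\max\{u_n(0)^{1/\alpha_n},v_n(0)^{1/\beta_n}\}.$$
Suppose $t_n\to\infty$ along a subsequence. By elliptic estimates, a further subsequence of
$$\big(t_n^{-\alpha_n}u_n(\cdot/t_n),\ t_n^{-\beta_n}v_n(\cdot/t_n)\big)$$
converges locally to a nonzero, nonnegative, radial solution of $-\Delta U=V^p$, $-\Delta V=U^q$. It is positive by the maximum principle.

For $N\le2$ this is impossible, because positive superharmonic functions are constant. For $N\ge3$ it contradicts the radial Liouville theorem of Mitidieri and Serrin–Zou [M, SZ], which excludes positive radial entire solutions for all $p,q>0$ satisfying (2).

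Thus $u_n$ and $v_n$ are uniformly bounded, and so are their gradients. At the maximum point, $a_nu_n(0)\le v_n(0)^{p_n}$ and $b_nv_n(0)\le u_n(0)^{q_n}$. Since $pq>1$, this bounds $u_n(0)$ away from zero. Lemma 9(b) gives uniform decay. A subsequence therefore converges in $C_0\times C_0$ to a positive solution. ∎

### Proof of Corollary 3

Since $\beta\ge2\sqrt\alpha$, we can write $\Delta^2-\beta\Delta+\alpha=(a-\Delta)(b-\Delta)$ with $a,b>0$. By the usual subcritical bootstrap, every $H^2$ solution of (3) belongs to $C_0$. Setting $v=(b-\Delta)^{-1}u^p$ turns a positive solution of (3) into a positive solution of (1) with exponents $(1,p)$. Conversely, by Lemma 9, every positive solution of that system gives a positive $H^2$ solution of (3).

For these exponents, (2) reads $(N-4)p<N+4$. An $H^2$ solution $\phi$ of the linearisation of (3) gives the $L^2$ solution $(\phi,(a-\Delta)\phi)$ of (5). Theorem 2 now gives all the assertions. ∎
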